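\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=2pt, topsep=4pt}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KK}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\D}{\mathcal{D}}
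\newcommand{\Su}[1][u]{\mathcal{S}_{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\title{The classification problem for simple modules over Smith algebras and Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Borel complexity of the problem of classifying all simple modules over a complex algebraic Lie algebra. For every finite-dimensional Lie algebra, and more generally for every affine noetherian algebra of finite Gelfand--Kirillov dimension, isomorphism of simple modules is Borel reducible to $E_0$, the relation of eventual equality of binary sequences. The problem is therefore strictly easier than the one for free algebras. Complete numerical invariants exist for Smith algebras and for holonomic modules. For an algebraic Lie algebra they exist if and only if all primitive quotients have Gelfand--Kirillov dimension at most two. In every other case, and so for every semisimple Lie algebra of rank at least two, the complexity is exactly $E_0$.
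\newline\newline
\textbf{MSC Numbers (2020)}: Primary 17B10, 16D60, 03E15; Secondary 16S30, 16S32
\hfill\newline
\textbf{Keywords}: simple module, Smith algebra, enveloping algebra, Borel reducibility, hyperfinite equivalence relation
\end{abstract}

\section{Introduction}

In~\cite{Blo81}, Block described the simple modules over $\fsl_2$, the first Weyl algebra and the two-dimensional non-abelian Lie algebra, in terms of irreducible elements of a principal ideal domain. Bavula~\cite{Bav92} extended this to generalized Weyl algebras, which include the central quotients of the algebras $\Su$ introduced by Smith~\cite{Smi90}. Nothing comparable is known for a semisimple Lie algebra of higher rank, and the problem is often regarded as hopeless.

Research has therefore concentrated on special classes of modules. Mathieu~\cite{Mat00} completed the classification of simple weight modules with finite multiplicities, and arbitrary multiplicities were recently treated for $\fsl_3$ in~\cite{GHN26}. Modules which are free of rank one over the Cartan subalgebra were classified by Nilsson~\cite{Nil15,Nil16} for simple Lie algebras, and by Futorny, Lopes and Mendon\c{c}a~\cite{FLM24} for Smith algebras. Free or finite modules of higher rank are studied in~\cite{Men24,GNZ26a,GNZ26b}, and torsion free ones in~\cite{GKM26,MX26}. These works leave open how far such a program can go. Can all simple modules be classified by invariants? If not, is the problem as hard as it is for an arbitrary finitely generated algebra?

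For unitary representations, Mackey~\cite{Mac57} gave these questions a precise form. A classification problem is \emph{smooth} if some Borel function with values in $\CC$ is a complete invariant, and two problems are compared by Borel maps which preserve and reflect isomorphism. The simplest Borel problem which is not smooth is $E_0$, in which two binary sequences are identified when they differ in finitely many places~\cite{HKL90}. By Glimm's theorem~\cite{Gli61}, the irreducible representations of a separable $C^*$-algebra form a smooth problem exactly when the algebra is of type~I. In all other cases the problem is far more complicated than $E_0$~\cite{KLP10}.

In this paper we answer the corresponding questions for simple modules.
\begin{enumerate}[label=(\Roman*)]
\item For every finite-dimensional Lie algebra $\g$, isomorphism of simple $\g$-modules is Borel reducible to $E_0$. The same holds for every affine noetherian algebra of finite Gelfand--Kirillov dimension (Theorem~\ref{T:upper}).
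\item The problem is smooth for every Smith algebra. It is also smooth for the holonomic simple modules of a semisimple Lie algebra. When the Lie algebra is simple, these include all simple modules which are finite over the Cartan subalgebra (Theorem~\ref{T:hol} and its corollaries).
\item If $\g$ is algebraic, the problem is smooth if and only if every primitive quotient of $U(\g)$ has Gelfand--Kirillov dimension at most two. Otherwise it is Borel bireducible with $E_0$ (Theorem~\ref{T:main}).
\end{enumerate}
Thus $\fsl_2$ is the only semisimple Lie algebra whose simple modules have complete numerical invariants. All the others pose the same problem, and the simple $\fsl_3$-modules already encode the simple modules of every finite-dimensional Lie algebra. They cannot encode the simple modules of every finitely generated algebra (Example~\ref{E:free}).

The reason for (I) is algebraic. Two simple modules are isomorphic as soon as there is a nonzero map between them, and the existence of such a map of degree at most $n$ is a determinantal condition. B\'ezout's theorem then shows that isomorphism classes grow polynomially in $n$. To pass from polynomial growth to $E_0$ we use the theory of Borel asymptotic dimension from~\cite{CJMST23}, as Bernshteyn and Yu~\cite{BY} did for graphs. The proof of (II) bounds the degrees of solutions by indicial equations, in the spirit of~\cite{OTT01}. The modules used for (III) are not holonomic. The first simple modules of this kind are due to Stafford~\cite{Sta85}, and we prove simplicity by Coutinho's method~\cite{Cou99}.

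The invariants we obtain are Borel functions, and we do not claim explicit normal forms. For a Lie algebra which is not algebraic, (I) still shows that the problem is either smooth or bireducible with $E_0$, but we do not determine which in general.

\paragraph{Notations and conventions.}\hfill

All algebras are over $\CC$, Lie algebras are finite dimensional, and $\N=\ZZ_{\geq0}$. Throughout, $U$ denotes an affine (that is, finitely generated) left noetherian algebra. We use freely that a simple module of countable dimension has only scalar endomorphisms.

The Weyl algebra $A_n$ has generators $t_i,\partial_i$, with $1\leq i\leq n$. We set $\theta_i=t_i\partial_i$ and $\D_n=A_n[t_1^{-1},\dots,t_n^{-1}]$. A \emph{monomial} of $\D_n$ is a Laurent monomial in the $t_i$.

As in~\cite{FLM24}, the Smith algebra $\Su$ of a nonconstant polynomial $u$ has generators $x,y,h$ and relations
\[
[h,y]=y,\qquad [h,x]=-x,\qquad [y,x]=u(h-1)-u(h).
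\]
The element $z_u=xy-u(h)$ is central, and $\Su\simeq U(\fsl_2)$ when $u$ is quadratic.

\section{The space $\X$ of simple modules}

Fix a finite generating set of $U$ and let $U_{\leq n}$ be the span of the words of length at most $n$. For $l\geq1$, consider the finite-dimensional space $\PP_l=(U_{\leq l})^l$, and let $\PP=\coprod_l\PP_l$, with the Euclidean topology. For $a=(a_1,\dots,a_l)\in\PP_l$, set
\[
M_a=U/(Ua_1+\dots+Ua_l),
\]
and write $1_a$ for the class of $1$. We call $a$ a \emph{presentation} of any module isomorphic to $M_a$. As $U$ is noetherian, every simple module has a presentation. Our object of study is the set
\[
\X=\X(U)=\{a\in\PP\mid M_a\text{ is simple}\},
\]
with the equivalence relation $\cong_U$ given by $M_a\simeq M_b$.

Choose a basis of $U$ which contains a basis of each $U_{\leq n}$, and a countable algebraically closed field $\KK\subseteq\CC$ which contains the structure constants. We may enlarge $\KK$ when convenient. The group $\Gamma=\mathrm{Aut}(\CC/\KK)$ acts on $U$ by semilinear ring automorphisms preserving the filtration, and hence it acts on $\PP$. Both $\X$ and $\cong_U$ are $\Gamma$-invariant. The next observation settles most questions of measurability.

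\begin{lemma}\label{L:borel}
The group $\Gamma$ has countably many orbits on $\CC^N$, and every $\Gamma$-invariant subset of $\CC^N$ is Borel. In particular, $\X$ and $\cong_U$ are Borel.
\end{lemma}
\begin{proof}
Two points are in the same orbit if and only if they satisfy the same polynomial equations over $\KK$. So each orbit is the set of generic points of an irreducible closed $\KK$-subvariety $T$, that is, the complement in $T$ of its proper closed $\KK$-subvarieties. There are only countably many $\KK$-subvarieties.
\end{proof}

Let $E$ and $F$ be Borel equivalence relations on standard Borel spaces $X$ and $Y$. A \emph{reduction} of $E$ to $F$ is a map $f\colon X\to Y$ such that $a\mathrel{E}b\iff f(a)\mathrel{F}f(b)$. We write $E\leq_BF$ if there is a Borel reduction, and $E\sim_BF$ if also $F\leq_BE$. Up to $\sim_B$, the relation $\cong_U$ does not depend on the generators of $U$.

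The relation $E$ is \emph{smooth} if it is Borel reducible to equality on $\CC$. It is \emph{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. On $\{0,1\}^\N$, the relation $E_0$ is equality in all but finitely many coordinates. An \emph{extended metric} is a metric which may take the value $\infty$, and $B(a,r)$ denotes the closed ball. The \emph{$r$-components} of a subset are the connected components of the graph joining its points at distance at most $r$.

We will need the following known results.

\begin{thm}\label{T:dst}\hfill
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{dst:LN} \textup{(Lusin--Novikov \cite[18.10]{Kec95})} A Borel subset of $X\times Y$ with countable fibers over $X$ is a countable union of graphs of Borel functions defined on Borel subsets of $X$.
\item\label{dst:HKL} \textup{\cite{HKL90}} A Borel equivalence relation on a Polish space is not smooth if and only if there is a continuous reduction of $E_0$ to it.
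\item\label{dst:DJK} \textup{\cite{DJK94}} A Borel equivalence relation $E$ with countable classes is hyperfinite if and only if $E\leq_BE_0$.
\item\label{dst:asdim} \textup{\cite[\S7]{CJMST23}} Let $\rho$ be a Borel extended metric on $X$ whose balls of finite radius are finite. Suppose that there is $m\in\N$ such that, for every $r>0$, the space $X$ is covered by $m$ Borel sets whose $r$-components have uniformly bounded diameter. Then the relation $\rho(a,b)<\infty$ is hyperfinite.
\end{enumerate}
\end{thm}

A Borel subset of $\PP$ has a finer Polish topology with the same Borel sets \cite[13.1]{Kec95}, so \ref{dst:HKL} applies to such subsets.

\section{The isomorphism relation on $\X$}

In this section we prove that $\cong_U$ is Borel reducible to $E_0$ when $U$ has finite Gelfand--Kirillov dimension. We first cut each isomorphism class down to a countable set, and then we count its points.

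\subsection{Minimal presentations}

For $a\in\PP$, let $K_a\subseteq\CC$ be the algebraic closure of the field generated over $\KK$ by the coordinates of $a$. We say that $a$ is \emph{minimal} if $K_a\subseteq K_b$ whenever $M_b\simeq M_a$.

\begin{lemma}\label{L:minimal}
The set of minimal presentations of a simple module $M$ is nonempty and countable.
\end{lemma}
\begin{proof}
All minimal presentations of $M$ have coordinates in the same countable field, so only existence needs proof. Fix $l$ such that the set $[M]_l$ of presentations of $M$ in $\PP_l$ is nonempty. Choose an irreducible locally closed subvariety $Z\subseteq[M]_l$ of the largest possible dimension.

Let $b$ be any presentation of $M$. We have $M_a\simeq M_b$ if and only if there are $p,q\in U$ such that
\[
a_ip,\ qp-1\in\sum\nolimits_jUb_j\quad\text{and}\quad b_iq,\ pq-1\in\sum\nolimits_jUa_j,\quad\text{for all $i$.}
\]
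If we require $p$, $q$ and all coefficients in these sums to lie in $U_{\leq n}$, we get a constructible condition on $a$, defined over $K_b$. Hence $[M]_l$ is a countable union of irreducible locally closed subvarieties $Z_i$ defined over $K_b$. As $\CC$ is uncountable, $Z\subseteq\overline{Z_i}$ for some $i$, and then $\overline Z=\overline{Z_i}$ by the choice of $Z$. So $\overline Z$ is defined over $K_b$, for every presentation $b$.

Let $K$ be the algebraic closure of the field generated by $\KK$ and the smallest field of definition of $\overline Z$. Then $K\subseteq K_b$ for all $b$. The $K$-points of $\overline Z$ are Zariski dense, so one of them lies in $Z$, and it is a minimal presentation of $M$.
\end{proof}

\subsection{The growth of the isomorphism classes}

For $a,b\in\X$, let $\delta(a,b)$ be the least $n$ for which some nonzero homomorphism $M_b\to M_a$ sends $1_b$ into $U_{\leq n}1_a$, and let $\delta(a,b)=\infty$ if there is none. Nonzero homomorphisms between simple modules are isomorphisms, so composing them gives $\delta(a,c)\leq\delta(a,b)+\delta(b,c)$. Therefore
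\[
\rho(a,a)=0,\qquad \rho(a,b)=\max\{1,\delta(a,b),\delta(b,a)\}\quad\text{for $a\neq b$},
\]
defines an extended metric on $\X$. It is $\Gamma$-invariant, hence Borel, and $\rho(a,b)<\infty$ if and only if $M_a\simeq M_b$.

\begin{prop}\label{P:growth}
Let $\Omega\subseteq\X\cap\PP_l$ be a $\Gamma$-orbit which meets every isomorphism class in at most countably many points, and let $T$ be its Zariski closure. Then, for all $a\in\Omega$ and $n\in\N$,
\[
|B(a,n)\cap\Omega|\leq(\deg T)\,(\dim U_{\leq n})^{\dim T}.
\]
\end{prop}
\begin{proof}
Set $F_n=U_{\leq n}1_a$. For $b\in T$, consider the linear map
\[
F_n\longrightarrow(F_{n+l})^l,\qquad v\longmapsto(b_1v,\dots,b_lv).
\]
Its matrix depends linearly on $b$. Let $W$ be the set of $b\in T$ for which it is not injective. Then $W$ is cut out in $T$ by minors, which are polynomials of degree at most $\dim F_n\leq\dim U_{\leq n}$. For $b\in\Omega$, we have $b\in W$ if and only if $\delta(a,b)\leq n$. So $W\cap\Omega$ contains $B(a,n)\cap\Omega$. It is also contained in the isomorphism class of $a$, and hence is countable.

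We claim that each $b\in W\cap\Omega$ is an isolated point of $W$. Otherwise $b$ lies on an irreducible curve $Z\subseteq W$. Since $b$ is generic in $T$, no proper closed $\KK$-subvariety of $T$ contains $Z$, so each of them meets $Z$ in a finite set. Then all but countably many points of $Z$ lie in $W\cap\Omega$, a contradiction.

The isolated points of $W$ remain isolated in the intersection of $T$ with the zero set of $\dim T$ general linear combinations of the minors. B\'ezout's inequality now gives the bound.
\end{proof}

This estimate has a purely algebraic consequence for the symmetries of a family of simple modules. As usual, \emph{very general} means outside countably many proper closed subvarieties.

\begin{cor}
Assume that $U$ has finite Gelfand--Kirillov dimension. Let $T\subseteq\PP_l$ be an irreducible closed subvariety whose very general members are simple, each being isomorphic to at most countably many of the others. Let $G$ be a finitely generated group of birational transformations of $T$ such that $M_{g(a)}\simeq M_a$ for all $g\in G$ and very general $a$. Then $G$ has a nilpotent subgroup of finite index.
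\end{cor}
\begin{proof}
Enlarge $\KK$ so that $T$, the elements of $G$ and the exceptional subvarieties are defined over it. Then $G$ acts freely on the orbit $\Omega$ of generic points of $T$ and commutes with $\Gamma$. So $\rho(a,g(a))$ is finite and independent of $a\in\Omega$. It follows that $g\mapsto g(a)$ embeds the elements of word length at most $n$ in $B(a,cn)\cap\Omega$, for some constant $c$. By Proposition~\ref{P:growth}, $G$ has polynomial growth, and Gromov's theorem~\cite{Gro81} applies.
\end{proof}

\subsection{The reduction to $E_0$}

For the path metric of a Borel graph, the next lemma is a theorem of Bernshteyn and Yu~\cite{BY}. Our metrics need not be path metrics, so we include a proof. It uses the ball carving method of~\cite{LS93}, which Greb\'{\i}k, Marks, Rozho\v{n} and Shinko have applied to Borel graphs of slow growth.

\begin{lemma}\label{L:carving}
Let $\rho$ be a Borel extended metric on a standard Borel space $X$. Suppose that there are $c,d\in\N$ such that $|B(a,n)|\leq cn^d$ for all $a\in X$ and $n\geq1$. Then the relation $\rho(a,b)<\infty$ is hyperfinite.
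\end{lemma}
\begin{proof}
We verify the hypothesis of Theorem~\ref{T:dst}\ref{dst:asdim} with $m=2d+1$. Fix an integer $r\geq1$. Choose an integer $L$ so large that $\varepsilon=L^{-1/2}$ satisfies
\begin{equation}\label{E:L}
(1+\varepsilon)^L>c(Lr)^d\qquad\text{and}\qquad\varepsilon^mc(2mLr)^d<1.
\end{equation}
A Borel graph of bounded degree has a finite Borel coloring \cite[Proposition~4.6]{KST99}. So $X$ has a Borel partition $X_1,\dots,X_s$ such that distinct points in the same part are more than $3Lr$ apart.

Given a Borel set $S\subseteq X$, we define $S=S_0\supseteq S_1\supseteq\dots\supseteq S_s$ as follows. For each $a\in X_i\cap S_{i-1}$, let $j$ be the least integer with $0\leq j<L$ and
\[
|S_{i-1}\cap B(a,(j+1)r)|\leq(1+\varepsilon)\,|S_{i-1}\cap B(a,jr)|.
\]
It exists by the first inequality in~\eqref{E:L}. Call $S_{i-1}\cap B(a,jr)$ the \emph{core} of $a$, and call the rest of $S_{i-1}\cap B(a,(j+1)r)$ its \emph{shell}. Obtain $S_i$ by removing all these cores and shells from $S_{i-1}$.

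At the end $S_s=\emptyset$, so $S$ is partitioned into cores and shells. Let $S'$ be the union of the shells. It is Borel by Theorem~\ref{T:dst}\ref{dst:LN}, since each step only involves quantifiers over finite balls. Distinct cores are more than $r$ apart: for cores from the same step this follows from the choice of $X_i$, and otherwise it holds because the shell of the earlier core was removed. So the $r$-components of $S\setminus S'$ have diameter at most $2Lr$.

Each shell has at most $\varepsilon$ times as many points as its core. If a shell meets $B(b,n)$, then its core lies in $B(b,n+2Lr)$. Hence
\[
|S'\cap B(b,n)|\leq\varepsilon\,|S\cap B(b,n+2Lr)|,\quad\text{for all $b\in X$ and $n\in\N$.}
\]
Now set $X^{(0)}=X$ and $X^{(k+1)}=(X^{(k)})'$. For every $b\in X$ we obtain
\[
|X^{(m)}\cap B(b,0)|\leq\varepsilon^m|B(b,2mLr)|<1.
\]
Thus $X^{(m)}=\emptyset$, and the $m$ sets $X^{(k)}\setminus X^{(k+1)}$ form the required cover.
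\end{proof}

\begin{thm}\label{T:upper}
Let $U$ be an affine left noetherian algebra of finite Gelfand--Kirillov dimension. Then ${\cong_U}\leq_BE_0$. Consequently, either $\cong_U$ is smooth or ${\cong_U}\sim_BE_0$.
\end{thm}
\begin{proof}
The minimal presentations of simple modules form a $\Gamma$-invariant set, which is a countable union of orbits $\Omega_1,\Omega_2,\dots$. By Lemma~\ref{L:minimal}, Proposition~\ref{P:growth} applies to each $\Omega_i$. As $\dim U_{\leq n}$ is bounded by a polynomial in $n$, Lemma~\ref{L:carving} shows that the restriction of $\cong_U$ to $\Omega_i$ is hyperfinite. The disjoint union $E$ of these restrictions is then hyperfinite, so $E\leq_BE_0$.

For $a\in\X$, let $i(a)$ be the least $i$ such that $M_a$ has a presentation in $\Omega_i$. The set
\[
\{(a,b)\in\X\times\X\mid b\in\Omega_{i(a)}\text{ and }M_b\simeq M_a\}
\]
is $\Gamma$-invariant, hence Borel, and its fibers over the first factor are nonempty and countable. By Theorem~\ref{T:dst}\ref{dst:LN}, it contains the graph of a Borel function on $\X$. As $i(a)$ depends only on the isomorphism class of $M_a$, this function reduces $\cong_U$ to $E$. The last assertion follows from Theorem~\ref{T:dst}\ref{dst:HKL}.
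\end{proof}

Besides enveloping algebras, the theorem covers Weyl algebras, finite $W$-algebras, quantized enveloping algebras of finite type and group algebras of finitely generated nilpotent groups. Its conclusion fails for general affine algebras.

\begin{exam}\label{E:free}
Let $G\subseteq\mathrm{SL}_2(\ZZ)$ be a free subgroup of rank two, and let $A$ be the skew group algebra $\CC[t_1^{\pm1},t_2^{\pm1}]\rtimes G$. If $p\in(\CC^\times)^2$ has trivial stabilizer in $G$, then $A/\sum_iA(t_i-p_i)$ is simple, and its weights form the orbit $Gp$. Two such modules are isomorphic exactly when the orbits agree. On the compact torus, $G$ preserves the Haar measure and acts freely almost everywhere. As $G$ is not amenable, its orbit relation is not hyperfinite \cite[Proposition~1.7]{JKL02}. By Theorems~\ref{T:dst}\ref{dst:DJK} and~\ref{T:upper}, this family admits no Borel reduction to $\cong_{U(\g)}$, for any Lie algebra $\g$. Its members are also simple modules over any free algebra which maps onto $A$.
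\end{exam}

\section{The modules of holonomic type}

Next we identify a large part of $\X$ on which complete numerical invariants exist. We refer to~\cite{HTT08} for the standard properties of holonomic modules.

\begin{defn}
A simple $U$-module $M$ is of \emph{holonomic type} if it is finite dimensional, or if there is an algebra morphism $\varphi\colon U\to\mathcal W$, where $\mathcal W$ is a Weyl algebra $A_n$ or $\D_1$, such that $\mathcal W\otimes_UM$ is a nonzero holonomic $\mathcal W$-module.
\end{defn}

In the second case $M$ embeds in $\mathcal W\otimes_UM$, by simplicity. The presentations of modules of holonomic type form a $\Gamma$-invariant, and hence Borel, subset $\X^{\mathrm{hol}}$ of $\X$.

\begin{lemma}\label{L:indicial}
Let $N$ be a holonomic $A_n$-module, $T$ an irreducible affine variety and $\psi_1,\dots,\psi_l\in\CC[T]\otimes A_n$. For $a\in T$, set $J_a=\sum_iA_n\psi_i(a)$. Suppose that $A_n/J_a$ is holonomic for a Zariski dense set of points $a$. Then there is a nonempty Zariski open $T^\circ\subseteq T$ such that, for every compact $Q\subseteq T^\circ$, the spaces $\{w\in N\mid J_aw=0\}$ with $a\in Q$ all lie in one finite-dimensional subspace of $N$.
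\end{lemma}
\begin{proof}
For the Bernstein filtration, the characteristic variety of $N$ is a cone of dimension at most $n$ in $\CC^{2n}$. Since $\mathrm{Sp}_{2n}$ is transitive on $\mathbb P^{2n-1}$, a dimension count shows that a general Lagrangian subspace meets this cone only at $0$. After a linear symplectic change of generators, we may therefore assume that $N$ is finitely generated over $R=\CC[t_1,\dots,t_n]$. Then $N$ is a projective $R$-module with a flat connection, and so is $N^\vee=\Hom_R(N,R)$. Finitely many elements of $N^\vee$ embed $N$ in a free $R$-module. So it is enough to fix $\ell\in N^\vee$ and an index $i$, and to bound the degree in $t_i$ of $\ell(w)$.

Let $K=\CC(T)$, and let $J$ be the left ideal of $K\otimes A_n$ generated by the $\psi_j$. Filter the quotient of $\CC[T]\otimes A_n$ by the left ideal with the same generators, using the Bernstein filtration. By generic freeness, the associated graded module is free over $\CC[T]$ after shrinking $T$. Then all the modules $A_n/J_a$ have the same Hilbert function as $(K\otimes A_n)/J$. This function has growth of degree at most $n$, because one of these modules is holonomic. The subalgebra $K[t_1,\dots,t_n]\langle\partial_i\rangle$ has growth of degree $n+1$, so it contains a nonzero element $p$ of $J$. Shrinking $T$ again, we may assume that $p(a)$ is defined, lies in $J_a$ and has the same order in $\partial_i$ for all $a\in T$.

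As $N^\vee$ has finite rank, $\ell$ is killed by some nonzero $p'\in R\langle\partial_i\rangle$. The cyclic differential modules over $K(t_1,\dots,t_n)$ defined by $p'$ and $p$ are finite dimensional. So the element $1\otimes1$ of their tensor product is killed by a nonzero operator $L\in(\CC[T]\otimes R)\langle\partial_i\rangle$. This identity can be specialized at $a$, because the leading coefficient of $p$ stays nonzero. By the Leibniz rule, it gives
\[
L(a)\,\ell(w)=0\quad\text{whenever $J_aw=0$.}
\]

Write $L=\sum_{j\leq d}t_i^jb_j(\theta_i)$, with $j\in\ZZ$ and $b_d\neq0$, where the $b_j$ are polynomials whose coefficients depend on $a$ and on the $t_k$ with $k\neq i$. If $\ell(w)$ is nonzero of degree $\nu$ in $t_i$, then the top term of $L(a)\ell(w)$ shows that $b_d(\nu)$ vanishes at $a$. Taking the coefficient of a suitable monomial in the other $t_k$, we get a nonzero polynomial $b(a,s)\in\CC[T][s]$, independent of $w$, with $b(a,\nu)=0$. Remove from $T$ the zeros of its leading coefficient. The roots of $b(a,s)$ are then bounded as $a$ ranges over a compact set.
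\end{proof}

\begin{thm}\label{T:hol}
The restriction of $\cong_U$ to $\X^{\mathrm{hol}}$ is smooth.
\end{thm}
\begin{proof}
It is enough to show that the set $[M]$ of presentations of a module $M$ of holonomic type is a $G_\delta$ subset of $\X$. Indeed, if the relation were not smooth, Theorem~\ref{T:dst}\ref{dst:HKL} would then make every $E_0$-class a $G_\delta$ set. These classes are countable and dense, so this would contradict Baire's theorem.

We may work in a single $\PP_l$. Let $H$ be the set of $a\in\PP_l$ such that $a_1,\dots,a_l$ kill a common nonzero vector of $M$. Then $[M]\cap\PP_l=H\cap\X$. If $M$ is finite dimensional, then $H$ is closed and we are done.

Otherwise, let $N=\mathcal W\otimes_UM\supseteq M$. If $\mathcal W=A_n$, set $\psi=\varphi$. If $\mathcal W=\D_1$, set $n=1$ and $\psi=t_1^j\varphi$, with $j$ so large that $\psi(U_{\leq l})\subseteq A_1$. In both cases $N$ is a holonomic $A_n$-module. Moreover, $A_n/\sum_iA_n\psi(a_i)$ is holonomic for all $a\in[M]\cap\PP_l$: in the first case it is isomorphic to $N$, and in the second case some $\psi(a_i)$ is nonzero.

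We prove by noetherian induction that $[M]\cap T$ is $G_\delta$ in $\X$ for every Zariski closed $T\subseteq\PP_l$. We may assume that $T$ is irreducible and that $[M]\cap T$ is Zariski dense in $T$. Take $T^\circ$ as in Lemma~\ref{L:indicial}. On a compact subset of $T^\circ$, membership in $H$ means that a linear map on a fixed finite-dimensional subspace of $M$ is not injective, and this is a closed condition. So $H\cap T^\circ$ is closed in $T^\circ$, and $[M]\cap T^\circ$ is locally closed in $\X$. The induction hypothesis applies to $T\setminus T^\circ$.
\end{proof}

For $C\in\CC$, the algebra $\Su/(z_u-C)$ has two embeddings in $\D_1$, which are localized forms of realizations from \cite[Section~2]{FLM24}. Dropping the index from $t_1$ and $\theta_1$, they are
\begin{align}
h&\mapsto\theta,& y&\mapsto t,& x&\mapsto(u(\theta)+C)t^{-1};\label{E:y}\\
h&\mapsto-\theta,& x&\mapsto t,& y&\mapsto t^{-1}(u(-\theta)+C).\label{E:x}
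\end{align}
They identify $\D_1$ with the Ore localizations at the powers of $y$ and of $x$, respectively.

\begin{cor}\label{C:smith}
Every simple $\Su$-module is of holonomic type. Hence $\cong_{\Su}$ is smooth.
\end{cor}
\begin{proof}
Let $M$ be simple, with $z_u$ acting by $C$. Then $M$ is the quotient of $\Su/(z_u-C)$ by a nonzero left ideal. So its localizations under \eqref{E:y} and \eqref{E:x} are proper quotients of $\D_1$, and they are holonomic. If both vanish, then $x$ and $y$ act locally nilpotently. The kernel of $y$ is then nonzero, stable under $h$ and killed by $xy=u(h)+C$. It contains an eigenvector $v$ of $h$, and $M$ is spanned by the finitely many nonzero vectors $x^jv$.
\end{proof}

Now let $\g$ be semisimple, and let $\mathcal V(M)$ be the associated variety of a simple $\g$-module $M$. We say that $M$ is \emph{holonomic} if $\dim(\mathcal V(M)\cap\mathbb O)\leq\frac12\dim\mathbb O$ for every nilpotent orbit $\mathbb O$ (compare~\cite{Los17}).

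\begin{cor}
Isomorphism of holonomic simple $\g$-modules is smooth. If $\g$ is simple with Cartan subalgebra $\h$, this applies to all simple modules which are finitely generated over $U(\h)$.
\end{cor}
\begin{proof}
Let $M$ be holonomic and let $\mathcal B$ be the flag variety, of dimension $n$. By~\cite{BB81}, there is a sheaf $\mathcal A$ of twisted differential operators on $\mathcal B$ such that $M$ is the space of global sections of $\mathcal M=\mathcal A\otimes_{U(\g)}M$. The characteristic variety of $\mathcal M$ lies in the preimage of $\mathcal V(M)$ under the Springer map, whose fibers over $\mathbb O$ have dimension $n-\frac12\dim\mathbb O$. So $\mathcal M$ is holonomic. It is nonzero on some translate of the open Schubert cell, where the sections of $\mathcal A$ form a copy of $A_n$. Thus $M$ is of holonomic type.

Suppose that $M=U(\h)V$ with $V$ finite dimensional, and choose $c\geq1$ with $\g V\subseteq U(\h)_{\leq c}V$. Root vectors commute with elements of $U(\h)$ up to a shift of the variables, so $U(\g)_{\leq j}V\subseteq U(\h)_{\leq cj}V$ for all $j$. Hence $\dim\mathcal V(M)\leq\dim\h$. If $\g$ is simple, every nonzero nilpotent orbit has dimension at least $2\dim\h$, so $M$ is holonomic.
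\end{proof}

\section{The modules $N_\lambda$}

We now construct simple modules indexed by $\lambda\in\CC$ whose isomorphism classes are the cosets of $\Lambda=\ZZ+\sqrt2\,\ZZ$. We begin over a localization of $\D_2$ and then restrict to smaller algebras.

\subsection{Simplicity and isomorphisms}

Fix a monomial $m=t_1^\alpha t_2^\beta$ with $\beta\neq0$, and set
\[
g=t_1-1,\qquad f=m^{-1}g^{-2},\qquad\xi=\theta_1+\sqrt2\,\theta_2,\qquad R=\CC[t_1^{\pm1},t_2^{\pm1},g^{-1}].
\]
Let $\D'=\D_2[g^{-1}]$. For $\lambda\in\CC$, define
\[
N_\lambda=\D'/\D'(\xi+f-\lambda),
\]
and write $w$ for the class of $1$.

\begin{lemma}\label{L:N}
The $\D'$-module $N_\lambda$ is simple, and $N_\lambda\simeq N_\mu$ if and only if $\lambda-\mu\in\Lambda$.
\end{lemma}
\begin{proof}
The monomials are eigenvectors of $\xi$ with distinct eigenvalues. A nonzero $\xi$-stable ideal of $R$ contains a nonzero Laurent polynomial, hence a monomial, and so it equals $R$.

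Let $S=R\langle\theta_2\rangle$. Then $N_\lambda$ is free over $S$ with basis $w$. Under the identification $N_\lambda=S$, the element $\xi+f-\lambda$ acts as the derivation $\Delta=\ad(\xi+f)$, given by
\[
\Delta(r)=\xi(r)\quad\text{for $r\in R$},\qquad\Delta(\theta_2)=\beta f.
\]
So a nonzero submodule is a $\Delta$-stable left ideal $I$ of $S$. Let $d$ be the least degree in $\theta_2$ of a nonzero element of $I$. The leading coefficients in degree $d$, together with $0$, form a $\xi$-stable ideal of $R$. Hence $I$ contains a monic element $P$ of degree $d$.

Suppose that $d>0$ and write $P=\theta_2^d+r\theta_2^{d-1}+\cdots$. By the minimality of $d$ we have $\Delta(P)=0$, and so $\xi(r)=-d\beta f$. Let $q(t_1)$ be the coefficient of $t_2^{-\beta}$ in $r$. Near $t_1=1$, the last equation gives
\[
\frac{\mathrm d}{\mathrm dt_1}\left(t_1^{-\sqrt2\beta}q\right)=-d\beta\,\frac{t_1^{-\alpha-\sqrt2\beta-1}}{(t_1-1)^2}.
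\]
The residue at $t_1=1$ is zero on the left and $d\beta(\alpha+\sqrt2\beta+1)\neq0$ on the right. Thus $d=0$ and $I=S$.

If $\nu=i+\sqrt2j\in\Lambda$, then $t_1^it_2^jw$ is killed by $\xi+f-\lambda-\nu$, so $N_{\lambda+\nu}\simeq N_\lambda$. Conversely, an isomorphism $N_\mu\to N_\lambda$ gives a nonzero $P\in S$ with $\Delta(P)=(\mu-\lambda)P$. Its leading coefficient $r$ satisfies $\xi(r)=(\mu-\lambda)r$. Then $rR$ is $\xi$-stable, so $r$ is a unit, that is, a scalar multiple of some $t_1^it_2^jg^k$. Hence $\mu-\lambda=i+\sqrt2j+kt_1/g$, which forces $k=0$ and $\mu-\lambda\in\Lambda$.
\end{proof}

\subsection{Restriction to subalgebras}

Given algebras $B\subseteq B'$ and $e\in B$, we write $B'=B[e^{-1}]$ if $e$ is invertible in $B'$ and, for each $r\in B'$, both $e^jr$ and $re^j$ lie in $B$ for large $j$. In this case every $B$-linear map between $B'$-modules is $B'$-linear.

\begin{lemma}\label{L:descent}
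Let $B'=B[e^{-1}]$ and let $N$ be a simple $B'$-module. Suppose that some nonzero $v\in N$ satisfies $e^jv\in Be^{j+1}v$ for all $j\in\ZZ$. Then $N$ is simple over $B$.
\end{lemma}
\begin{proof}
Let $0\neq v'\in N$. Then $v=rv'$ for some $r\in B'$, so $e^jv\in Bv'$ for large $j$. By the hypothesis, this then holds for all $j\in\ZZ$. Every element of $N$ has the form $r'v=(r'e^j)e^{-j}v$ with $r'e^j\in B$. Hence $N=Bv'$.
\end{proof}

\begin{prop}\label{P:lower}
Let $\mathcal C$ be an algebra and let $B$ be the image of an algebra morphism $U\to\D_2\otimes\mathcal C$. Suppose that $\D_2\otimes\mathcal C=B[e^{-1}]$ for an element $e=m_0\otimes c$ of $B$, where $m_0$ is a monomial with nonzero exponent of $t_2$. Suppose also that $c$ fixes a nonzero vector $v$ of a simple $\mathcal C$-module $V$. Then $\cong_U$ is not smooth.
\end{prop}
\begin{proof}
Choose $k\geq1$ such that $e^{k-1}g^2$ and $e^{k-1}g^2\xi$ lie in $B$, and form the modules $N_\lambda$ with $m=m_0^k$. The vector $g^jw$ is killed by $\xi+f-\lambda-jt_1g^{-1}$. Multiplying by $mg^2$ and using $g\xi=\xi g-t_1$, we obtain
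\[
g^jw=-m\bigl(g(\xi-\lambda)-(j+1)t_1\bigr)\,g^{j+1}w,\quad\text{for all $j\in\ZZ$.}
\]
By Lemma~\ref{L:descent}, $N_\lambda$ is simple over $\D_2$. Its endomorphisms are scalars, so $L_\lambda=N_\lambda\otimes V$ is simple over $\D_2\otimes\mathcal C$.

Let $\nu$ be the eigenvalue of $\xi$ on $m_0$, and set $w_j=e^j(w\otimes v)=m_0^jw\otimes v$. This vector is killed by $\xi+f-\lambda-j\nu$. As $cv=v$ and $e\xi=(\xi-\nu)e$, we get
\[
w_j=-e^kg^2(\xi-\lambda-j\nu)\,w_j=-e^{k-1}g^2\bigl(\xi-\lambda-(j+1)\nu\bigr)\,w_{j+1}\in Bw_{j+1}.
\]
By Lemma~\ref{L:descent} again, $L_\lambda$ is a simple $U$-module. An isomorphism of $U$-modules $L_\lambda\to L_\mu$ is $\D_2$-linear, and hence $\D'$-linear. Since $L_\lambda$ is a direct sum of copies of $N_\lambda$, Lemma~\ref{L:N} gives
\[
L_\lambda\simeq L_\mu\iff\lambda-\mu\in\Lambda.
\]

All the $L_\lambda$ have the same underlying space $S\otimes V$, which has countable dimension. In a fixed basis, the generators of $U$ act by matrices whose entries are polynomials in $\lambda$. Enlarge $\KK$ to contain their coefficients. For $\lambda_0\notin\KK$, the annihilator of a basis vector gives a presentation $a(\lambda_0)$ of $L_{\lambda_0}$ with coordinates in $\KK(\lambda_0)$. Applying $\Gamma$, we see that the same rational functions give a presentation $a(\lambda)$ of $L_\lambda$ for every $\lambda\notin\KK$.

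If $\cong_U$ were smooth, we would obtain a Borel function on $\RR\setminus\KK$ whose nonempty fibers are the cosets of $\Lambda$. But $\Lambda$ is dense in $\RR$, so a $\Lambda$-invariant Borel function is constant almost everywhere. This is a contradiction, because the cosets are countable.
\end{proof}

\begin{defn}
An algebra $B$ is \emph{toral of rank $n$} if it embeds in $\D_n$ in such a way that $\D_n=B[e^{-1}]$ for some monomial $e\in B$.
\end{defn}

A tensor product of toral algebras is toral, and the ranks add. The Weyl algebra $A_n$ is toral of rank $n$, and $\Su/(z_u-C)$ is toral of rank one, by~\eqref{E:y}.

\begin{cor}\label{C:toral}
If $U$ has a quotient $B$ which is toral of rank $n\geq2$, then $\cong_U$ is not smooth. Moreover, $B$ is primitive, of Gelfand--Kirillov dimension at least $2n$.
\end{cor}
\begin{proof}
If $e=1$, then $B=\D_n$ and we may replace $e$ by $t_2$. So, after renumbering the variables, $t_2$ occurs in $e$. Apply Proposition~\ref{P:lower} with $\mathcal C=\D_{n-2}$ and with $V$ a simple quotient of $\mathcal C/\sum_i\mathcal C(t_i-1)$. The simple $B$-modules $L_\lambda$ are faithful, because $\D_n$ is simple. Finally, the principal symbols of the elements of $B$ generate the fraction field of $\gr\D_n$. So $B$ has $2n$ elements with algebraically independent symbols, and their ordered products are linearly independent.
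\end{proof}

\begin{exam}
By Corollary~\ref{C:toral} and Theorem~\ref{T:upper}, we have ${\cong_U}\sim_BE_0$ if $U=A_n$ with $n\geq2$, or if $U=\Su\otimes\Su[v]$ is a tensor product of two Smith algebras. In the latter case we can take $m=t_1t_2$. With indices referring to the two factors, the simple module $N_\lambda$ is then generated by a vector killed by
\[
1+y_1y_2(y_1-1)^2(h_1+\sqrt2\,h_2-\lambda).
\]
\end{exam}

\section{The simple modules of an algebraic Lie algebra}

It remains to apply the preceding results to enveloping algebras. We treat the semisimple and solvable cases first.

\begin{lemma}\label{L:semisimple}
If $\g$ is semisimple of rank at least two, then $\cong_{U(\g)}$ is not smooth.
\end{lemma}
\begin{proof}
Choose distinct simple roots $\alpha_1,\alpha_2$, with $\alpha_1$ at least as long as $\alpha_2$. Set $\gamma_1=\alpha_1$. Let $\gamma_2=\alpha_1+\alpha_2$ if this is a root, and $\gamma_2=\alpha_2$ otherwise. Then $\gamma_1+\gamma_2$ is not a root, and $\gamma_1,\gamma_2$ belong to a basis of the root lattice. So root vectors $t_1,t_2$ of weights $\gamma_1,\gamma_2$ commute, and there are $\theta_1,\theta_2\in\h$ with $\gamma_i(\theta_j)=\delta_{ij}$ on which all roots take integer values.

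The elements $t_i$ are locally $\ad$-nilpotent, so they generate an Ore set \cite[Lemma~4.2]{Mat00}. Let $U'=U(\g)[e^{-1}]$, where $e=t_1t_2$. The elements $t_i^{\pm1},\theta_i$ generate a copy of $\D_2$ in $U'$. Let $\mathcal C$ be its centralizer. We claim that multiplication gives an isomorphism $\D_2\otimes\mathcal C\to U'$.

The map is injective, as $\D_2$ is simple with center $\CC$. For surjectivity, let $r\in U'$ satisfy $(\ad t_1)^{j+1}r=0$. Then $r'=(-\ad t_1)^jr/j!$ commutes with $t_1$, and $(\ad t_1)^j$ kills $r-r'\partial_1^j$. By induction, $r$ is a polynomial in $\partial_1$ whose coefficients commute with $t_1$. Repeating the argument with $t_2$, we see that $U'$ is generated by $\partial_1$, $\partial_2$ and the centralizer of $\{t_1,t_2\}$. This centralizer is $\ZZ^2$-graded by $\ad\theta_1$ and $\ad\theta_2$, and its component of degree $(i,j)$ is $t_1^it_2^j\mathcal C$. The claim follows.

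Now apply Proposition~\ref{P:lower}, with $c=1$ and any simple $\mathcal C$-module $V$.
\end{proof}

For solvable Lie algebras we use the structure theorem of Borho, Gabriel and Rentschler, and of McConnell.

\begin{thm}\label{T:solv}\textup{\cite{BGR73,McC74}}
Let $\rad$ be a solvable algebraic Lie algebra, $B$ a primitive quotient of $U(\rad)$, and $E$ the set of nonzero eigenvectors for the adjoint action of $\rad$ on $B$. Then the elements of $E$ are normal and regular, and $B[E^{-1}]\simeq A_p\otimes\D_q$ for some $p,q\in\N$.
\end{thm}

\begin{lemma}\label{L:solv}
In this situation, $B$ is toral of rank $p+q$. If $p+q\leq1$, then every faithful simple $B$-module is of holonomic type.
\end{lemma}
\begin{proof}
The elements of $E$ are units of $A_p\otimes\D_q$, so they are scalar multiples of monomials of $\D_q$. Their exponents generate a subgroup of $\ZZ^q$, which is generated by finitely many of them. Hence $A_p\otimes\D_q=B[e_0^{-1}]$ for a single monomial $e_0\in E$.

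Let $\pi=t_1\cdots t_p\in A_p$. Choose $k$ with $e_0^k\pi\in B$, and set $e=e_0^{k+1}\pi$. Given $r\in\D_{p+q}$, there are $i,i'\in\N$ with $e_0^{i'}\pi^ir\in B$. For $j\geq i,i'$ we then have
\[
e^jr=(e_0^k\pi)^{j-i}\,e_0^{ki+j-i'}\,(e_0^{i'}\pi^ir)\in B,
\]
and similarly $re^j\in B$ for large $j$. So $B$ is toral of rank $p+q$.

The normal element $e_0$ acts bijectively on any faithful simple $B$-module $M$. So $M=B[e_0^{-1}]\otimes_BM$ is simple over $A_p\otimes\D_q$. If $p+q\leq1$, this algebra is $\CC$, $A_1$ or $\D_1$, and $M$ is one-dimensional or holonomic.
\end{proof}

\begin{lemma}\label{L:mixed}
Let $\g=\fsl_2\ltimes\rad$ be an algebraic Lie algebra whose radical $\rad$ is not central. Then $U(\g)$ has a quotient which is toral of rank at least two.
\end{lemma}
\begin{proof}
Suppose first that $[\fsl_2,\rad]=0$, so that $\rad$ is not abelian. As $U(\rad)$ is semiprimitive, it has a noncommutative primitive quotient, which is toral of positive rank by Lemma~\ref{L:solv}. We tensor it with a central quotient of $U(\fsl_2)$, which is toral of rank one.

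Now suppose that $[\fsl_2,\rad]\neq0$. The ideal $\n=[\g,\rad]$ is nilpotent, and $\g/\n=\fsl_2\oplus\mathfrak z$ with $\mathfrak z$ central. If $\fsl_2$ acted trivially on $\n/[\n,\n]$, then it would act trivially on $\n$ and on $\rad$, by complete reducibility. So $\n/[\n,\n]$ has a simple $\g$-module quotient $V$ of dimension $d+1\geq2$, on which $\mathfrak z$ acts by a character $\chi$. In the corresponding quotient of $\g$, the centralizer of $\fsl_2$ maps isomorphically onto $\mathfrak z$. This quotient is therefore $(\fsl_2\oplus\mathfrak z)\ltimes V$.

Realize it by differential operators in variables $s_1,s_2$, and write $\vartheta_i=s_i\partial_{s_i}$. Let $\fsl_2$ act through $s_1\partial_{s_2}$, $s_2\partial_{s_1}$ and $\vartheta_1-\vartheta_2$. Let $z\in\mathfrak z$ act as $\chi(z)(\vartheta_1+\vartheta_2)/d$, and let $V$ act as multiplication by the forms of degree $d$. These operators lie in the algebra generated by $\vartheta_1,\vartheta_2$ and the Laurent monomials of total degree divisible by $d$. That algebra is $\D_2$, with $t_1=s_1^d$ and $t_2=s_1^{d-1}s_2$.

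The image $B$ of $U(\g)$ contains the locally $\ad$-nilpotent elements $t_1,t_2$. Its localization at $t_1t_2$ contains $\vartheta_1-\vartheta_2$ and $\vartheta_2=t_1^{-1}t_2\,s_1\partial_{s_2}$, so it equals $\D_2$. Thus $B$ is toral of rank two.
\end{proof}

\begin{thm}\label{T:main}
Let $\g$ be an algebraic Lie algebra. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item isomorphism of simple $\g$-modules is smooth;
\item every simple $\g$-module is of holonomic type;
\item every primitive quotient of $U(\g)$ has Gelfand--Kirillov dimension at most two.
\end{enumerate}
If these conditions fail, then ${\cong_{U(\g)}}\sim_BE_0$.
\end{thm}
\begin{proof}
The last assertion follows from Theorem~\ref{T:upper}, and (b) implies (a) by Theorem~\ref{T:hol}. So it is enough to show that either (b) and (c) both hold, or (a) and (c) both fail. Let $\rad$ be the radical of $\g$.

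If $\g/\rad$ has rank at least two, then (a) fails already for the modules of $\g/\rad$, by Lemma~\ref{L:semisimple}. So does (c), since a minimal primitive ideal of $U(\g/\rad)$ gives a quotient whose Gelfand--Kirillov dimension is the number of roots.

Let $\g/\rad\simeq\fsl_2$. If $\rad$ is central, then it acts by scalars on every simple module. Then (b) holds by Corollary~\ref{C:smith}, and (c) holds as it does for $\fsl_2$. If $\rad$ is not central, then (a) and (c) fail by Lemma~\ref{L:mixed} and Corollary~\ref{C:toral}.

Finally, let $\g$ be solvable. If $p+q\leq1$ in Theorem~\ref{T:solv} for every primitive quotient, then (b) and (c) hold by Lemma~\ref{L:solv}. Otherwise (a) and (c) fail, by the same lemma and Corollary~\ref{C:toral}.
\end{proof}

\begin{cor}
The simple modules of a nonzero semisimple Lie algebra $\g$ have a complete Borel invariant with values in $\CC$ if and only if $\g\simeq\fsl_2$. For every other such $\g$ we have ${\cong_{U(\g)}}\sim_BE_0$, and ${\cong_{U(\mathfrak a)}}\leq_B{\cong_{U(\g)}}$ for every Lie algebra $\mathfrak a$.
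\end{cor}

\end{document}
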